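\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\begin{center}
{\large\bf A lower bound on the spin-dependent signal of thermal\\
neutralino dark matter with a light Higgs sector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Light Higgs bosons and a small higgsino mass $\mu$ can make a bino-like neutralino underabundant, and a CP phase can cancel its spin-independent scattering. We show that these effects cannot hide it. At tree level and leading order in the electroweak and velocity expansions, we bound the annihilation rate by the coupling that controls spin-dependent scattering. For heavy sfermions, $\tan\beta\ge7$ and $m_A$ outside a specified window around the resonance, a neutralino of mass $m\ge100$\,GeV that makes up a fraction $\xi\le1$ of the dark matter obeys $\xi\sigma_n^{\rm SD}\ge1.6\times10^{-42}\,{\rm cm}^2\,(m/100\GeV)$. The bound holds for every CP phase and every $|\mu|\ge1.2m$. For $|\mu|\le350$\,GeV it also holds in the well-tempered region with coannihilation. It is twice a conservative form of the LZ limit, so these regions are excluded for any dark matter fraction. We also show that the resonance is a true exception.
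\end{abstract}

\section{Introduction}

In the minimal supersymmetric standard model (MSSM) with R-parity, the thermal abundance of the lightest neutralino $\chi$ is fixed by weak-scale parameters. We measure it against the observed density \cite{planck},
\begin{equation}
\xi=\Omega_\chi h^2/0.120 .
\end{equation}
A model with $\xi>1$ is excluded. A model with $\xi<1$ is allowed if there is other dark matter, and its direct detection signal is reduced by the factor $\xi$.

Kim, Maekawa, Nagao, Sakurai and Yoshikawa \cite{kim} computed $\xi$ numerically for $m_A=96$\,GeV, $\tan\beta=15$ and $\mu=275$--$350$\,GeV. They found that annihilation into $hA$, $HA$ and $W^\pm H^\mp$ makes $\xi<1$ over most of their parameter planes. They also observed that $\xi$ stays above $0.2$ at their larger gaugino masses, and they left direct detection as an open problem.

For $\mu>0$ the spin-independent (SI) cross section in this scenario is large \cite{asano}. It has no general lower bound, however. Let $m$ be the neutralino mass, and write the higgsino mass as $\mu e^{i\phi}$ with $\mu>0$. The SI amplitude vanishes near
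\begin{equation}
\frac{2(m+\mu\cos\phi\sin2\beta)}{m_h^2}+\frac{\mu\cos\phi\tan\beta}{m_A^2}=0 ,
\end{equation}
where $h$ now denotes the standard-model-like Higgs boson. This is the blind spot of Ref.~\cite{hw} with a phase included, as in Ref.~\cite{falk}. For light $A$ it always has a solution for $\phi$.

The closest recent work uses the LZ data \cite{lz}. Wang and Abdughani \cite{wang} scanned $\mu\le350$\,GeV and found that only the $Z$ resonance survives. They exclude coannihilation through the SI limit. Bao, Bisal and Cao \cite{bao} closed the $Z$ and $h$ resonances for any $\xi$, leaving coannihilation, the heavy Higgs resonance and the well-tempered mixture. Both studies take real parameters and $m_A\ge0.8$\,TeV, so the channels of Ref.~\cite{kim} are absent. Blind spots for higgsino dark matter are treated in Ref.~\cite{baer}.

In this paper we derive a lower bound on the spin-dependent (SD) signal,
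\begin{equation}
\xi\,\sigma_n^{\rm SD}\ \ge\ 1.6\times10^{-42}\,{\rm cm}^2\,\frac{m}{100\GeV},
\label{main}
\end{equation}
for a bino-like neutralino with $m\ge100$\,GeV and $\xi\le1$. The conditions are given in section~2. The bound covers light and heavy Higgs sectors, all phases and all SI blind spots, and it needs no scan.

Two facts lie behind it. First, the annihilation rate is the square of the $Z\chi\chi$ coupling times a function that is bounded at fixed $\mu$. A smaller $\xi$ therefore comes with a larger SD cross section. Second, the bino couples to the Higgs doublets with the fixed strength $g'$, so $\xi\le1$ bounds $\mu$ from above.

Several ingredients are known. The compensation between abundance and scattering was discussed in Ref.~\cite{duda}. The link between thermal bino--higgsino mixing and SD scattering, and its use at blind spots, appear in Refs.~\cite{cohen,blind}. General amplitudes for bosonic final states are in Ref.~\cite{dn}, and the expansion we use is that of Ref.~\cite{adg}. The new result is the uniform inequality (\ref{main}).

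We derive the bound and discuss its accuracy in section~2, and conclude in section~3.

\section{Neutralino relic density and spin-dependent signal}

We assume standard thermal freeze-out, decoupled sfermions, $m\ge100$\,GeV and a bino fraction $N^2\ge1/2$. We use the abbreviations
\begin{equation}
\eta=\sin2\beta,\quad \kappa=|\cos2\beta|,\quad Q=\mu^2-m^2,\quad
\rho=\frac{m_A^2}{4m^2},\quad d=1-\rho .
\end{equation}
The Higgs sector is required to satisfy
\begin{equation}
7\le\tan\beta\le30\,|d|,\qquad m_A\le\sqrt2\,m\ \ \mbox{or}\ \ m_A\ge3m .
\label{hyp}
\end{equation}
Thus $\eta\le0.28$ and $\kappa\ge0.96$. The Higgs parameters of Ref.~\cite{kim} satisfy (\ref{hyp}) for all $m\ge100$\,GeV. We derive (\ref{main}) in two regions:
\begin{itemize}
\item[(I)] $\mu\ge1.2m$. Coannihilation is neglected. The wino drops out at leading order provided $|M_2|\gtrsim2m$, which includes gaugino mass unification.
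\item[(II)] $\mu<1.2m$ and $\mu\le350$\,GeV. Mixing and coannihilation with the higgsinos are included, and the wino is decoupled.
\end{itemize}
We work at tree level in the $s$ wave. For each class of final states we keep the leading order in the Higgs expectation value $v$, with the full dependence on $m_A$, $\tan\beta$ and $\phi$. The inputs are $v=246.2$\,GeV, $g^2=0.4244$, $g'^2=0.1277$, $m_\tau=1.777$\,GeV, and the running masses $m_b\le2.8$\,GeV and $m_t\le160$\,GeV. The top channel opens at $m=173$\,GeV. Numerical formulas are in GeV units.

We begin with the scattering cross section. Take both Higgs doublets with hypercharge $1/2$, and collect the higgsinos into a Dirac doublet $\Psi$. Its coupling to the bino $B$ is
\begin{equation}
\begin{split}
{\cal L}&=\bar\Psi(i\slashed D-\mu)\Psi-(\bar\Psi FB+{\rm h.c.}),\\
F&=\frac{g'}{\sqrt2}\left(e^{i\phi/2}\Phi_dP_L+e^{-i\phi/2}\Phi_uP_R\right).
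\end{split}
\end{equation}
We choose the phases so that $m$ and $N$ are real, and put $\delta=g'v/2=44.0$\,GeV. The equation of motion for $\Psi$ gives the higgsino components of $\chi$,
\begin{equation}
\begin{split}
n_L&=-\frac{N\delta}{Q}\left(\mu e^{i\phi/2}\cos\beta+me^{-i\phi/2}\sin\beta\right),\\
n_R&=-\frac{N\delta}{Q}\left(\mu e^{-i\phi/2}\sin\beta+me^{i\phi/2}\cos\beta\right).
\end{split}
\label{vec}
\end{equation}
The phase cancels in the $Z$ coupling:
\begin{equation}
z=|n_R|^2-|n_L|^2=\kappa\zeta,\qquad \zeta\equiv\frac{N^2\delta^2}{Q}.
\end{equation}
With the reduced mass $m_r$ and $\Delta u_n-\Delta d_n-\Delta s_n=-1.162$ \cite{flag},
\begin{equation}
\sigma_n^{\rm SD}=\frac{3G_F^2m_r^2}{2\pi}(1.162)^2z^2
=3.01\times10^{-38}\,{\rm cm}^2\ \frac{m_r^2}{m_n^2}\,z^2 .
\end{equation}

The LZ limit for neutron-only coupling is $3.7\times10^{-43}\,{\rm cm}^2$ at 46\,GeV \cite{lz}. The recoil spectrum is proportional to $\xi z^2/m$ times a halo velocity integral. That integral grows with $m$, because the minimum velocity decreases. Hence a neutralino above 46\,GeV that violates
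\begin{equation}
\xi z^2\le z_{\rm LZ}^2\equiv2.78\times10^{-7}\,m
\label{lzline}
\end{equation}
gives more events at every recoil energy than the excluded signal. We use (\ref{lzline}) as a conservative form of the limit. We shall show that $\xi z^2\ge2z_{\rm LZ}^2$, which implies (\ref{main}).

Next we compute the annihilation rate $a=\sigma v_{\rm rel}$. Integrating out $\Psi$ gives the interaction $\bar B\bar F(\mu+\slashed q)FB/(\mu^2-q^2)$, where $q$ is the higgsino momentum. For two binos at rest only the $\gamma_5$ terms contribute, and $\slashed q\gamma_5$ acts as $-q^0\gamma_5$. The interaction reduces to $X\bar B\gamma_5B$ with
\begin{equation}
X=\frac{g'^2}{4}\,
\frac{\mu\,(e^{-i\phi}\Phi_d^\dagger\Phi_u-e^{i\phi}\Phi_u^\dagger\Phi_d)
-q^0(\Phi_u^\dagger\Phi_u-\Phi_d^\dagger\Phi_d)}{\mu^2-q^2}.
\end{equation}
A final state with coefficient $X$ and momentum $\beta_fm$ adds $N^4\beta_f|X|^2/4\pi$ to $a$.

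Substitute $\Phi_d=\Phi_1\cos\beta+\Phi_2\sin\beta$ and $\Phi_u=\Phi_1\sin\beta-\Phi_2\cos\beta$. At leading order $\Phi_1$, which contains $h$, $W_L$ and $Z_L$, is massless, and $\Phi_2$ has mass $m_A$. The coefficients of $\Phi_i^\dagger\Phi_j$ are
\begin{equation}
\begin{split}
X_{12}&=-\frac{g'^2}{4}\,\frac{\mu(\cos\phi+i\kappa\sin\phi)-\eta q^0}{\mu^2-q^2},\\
X_{11}=-X_{22}&=-\frac{g'^2}{4}\,\frac{i\eta\mu\sin\phi+\kappa q^0}{\mu^2-q^2}.
\end{split}
\label{X}
\end{equation}
There are four $\Phi_1\Phi_2$ states, with $q^0=-\rho m$, $q^2=(2\rho-1)m^2$ and $\beta_f=d$. There are two $\Phi_1\Phi_1$ states with $q^2=-m^2$ and two $\Phi_2\Phi_2$ states with $q^2=m_A^2-m^2$, all with $q^0=0$. Together they give $N^4g'^4{\cal B}/16\pi$, where
\begin{equation}
\begin{split}
{\cal B}={}&d\,\frac{(\mu\cos\phi+\rho\eta m)^2+\kappa^2\mu^2\sin^2\phi}{(Q+2dm^2)^2}\\
&+\frac{\eta^2\mu^2\sin^2\phi}{2}
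\left[\frac1{(\mu^2+m^2)^2}+\frac{\sqrt{1-4\rho}}{(\mu^2+m^2-m_A^2)^2}\right].
\end{split}
\label{B}
\end{equation}
Closed channels are omitted. The first term describes the mechanism of Ref.~\cite{kim}.

For fermion pairs we replace $\Phi_1^\dagger$ by $v/\sqrt2$. Then $q^0=-m$ and $q^2=m^2$, and the numerators of $X_{11}$ and $X_{12}$ become
\begin{equation}
\ell_1=-\kappa m+i\eta\mu\sin\phi,\qquad
\ell_2=\mu\cos\phi+\eta m+i\kappa\mu\sin\phi .
\end{equation}
In Landau gauge the $Z$ does not contribute at threshold. Attaching the scalar propagators and Yukawa couplings gives $|X|N^2=\zeta m_f|\ell_f|/(2mv^2)$ for each of two helicity states, with
\begin{equation}
\begin{split}
\ell_{b,\tau}&=\ell_1+\frac{\tan\beta}{d}\ell_2
=m+\tan\beta\left(\mu e^{i\phi}+\frac\rho d\ell_2\right),\\
\ell_t&=\ell_1-\frac{\cot\beta}{d}\ell_2
=-m-\cot\beta\left(\mu e^{-i\phi}+\frac\rho d\ell_2\right).
\end{split}
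\label{lf}
\end{equation}
Lighter fermions are negligible. The total rate is therefore
\begin{equation}
a=\frac{\zeta^2L^2}{\pi v^4},\qquad
L^2=Q^2{\cal B}+\sum_{f=t,b,\tau}\frac{N_cm_f^2|\ell_f|^2}{8m^2}.
\label{rate}
\end{equation}

The observed density corresponds to $a_0=2.0\times10^{-26}\,{\rm cm^3/s}=1.713\times10^{-9}\GeV^{-2}$. This is the value of Ref.~\cite{sdb} rescaled to $\Omega h^2=0.120$. As $a$ grows, $\xi$ decreases, while $\xi a$ increases slowly because freeze-out occurs later. Thus
\begin{equation}
\xi\le1\quad\Longrightarrow\quad a\ge a_0\quad\mbox{and}\quad
\xi z^2\ge\frac{a_0z^2}{a}=\frac{\pi v^4a_0\kappa^2}{L^2}.
\label{key}
\end{equation}
The factor $\zeta^2$ has cancelled. As a check of (\ref{rate}), take $m=150$\,GeV and the Higgs parameters of Ref.~\cite{kim}. We obtain $a=1.5a_0$ for $\mu=300$\,GeV and $a=0.46a_0$ for $\mu=600$\,GeV. This agrees with the change from underabundance to overabundance found there.

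We now bound $L^2$ in region (I), starting with $m_A\le\sqrt2m$, for which $1/2\le d\le1$. Put $r=m/\mu$. The numerator of the first fraction in (\ref{B}) is at most $\mu^2[(1+\rho\eta r)^2-\eta^2\sin^2\phi]$.

Suppose first that $\mu\ge2m$. Since $(Q+2dm^2)^2\ge\mu^2[Q+(4d-1)m^2]$, the first term of (\ref{B}) is at most
\begin{equation}
\frac{d\,[(1+\rho\eta r)^2-\eta^2\sin^2\phi]}{Q+(4d-1)m^2}.
\end{equation}
The logarithmic derivative of this expression with respect to $d$ is at least
\begin{equation}
\frac{Q-m^2}{Q+3m^2}-\frac{2\eta r}{1-\eta^2}\ \ge\ \frac13-0.304>0 ,
\end{equation}
so its maximum is at $d=1$. In the second line of (\ref{B}) we use $\sqrt{1-4\rho}\le1-2\rho\le[1-m_A^2/(\mu^2+m^2)]^2$. That line is then at most $\eta^2\sin^2\phi/(Q+3m^2)$. The phase cancels in the sum, and ${\cal B}\le1/(Q+3m^2)$.

Suppose next that $1.2m\le\mu\le2m$. Using $r\le5/6$ in the numerator and $r\ge1/2$ in the denominators, we find
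\begin{equation}
\mu^2{\cal B}\le\frac{16d\,(1+0.2334\rho)^2}{(3+2d)^2}+\frac{\eta^2}{2}(0.64+1)
\le0.665+0.065=0.73 .
\end{equation}
The first term has its maximum near $d=0.75$.

For the fermions we use $|\ell_2|\le\mu+\eta m$, $\rho/d\le1$ and $\eta\tan\beta\le2$ in the last forms of (\ref{lf}). They give $|\ell_b|\le3m+30\mu$ and $|\ell_t|\le1.04m+2\mu/7$. With $u=\mu/m$, we arrive at
\begin{equation}
\begin{split}
L^2\le\bar L^2&=Q^2\max\left(\frac1{Q+3m^2},\frac{0.73}{\mu^2}\right)+\bar L_f^2,\\
\bar L_f^2&=(5.5+55u)^2+\theta(m-173)\,(102+28u)^2 .
\end{split}
\label{Lbar}
\end{equation}

The bound $L^2\le\bar L^2$ also holds for $m_A\ge3m$. There only the $\Phi_1\Phi_1$ term survives in (\ref{B}), so ${\cal B}\le0.04/(Q+3m^2)$. We use the first forms of (\ref{lf}) with $|\ell_1|\le m+\eta(\mu-m)$ and $|d|\ge5/4$. They give $|\ell_b|\le3m+30.1\mu$, which (\ref{Lbar}) still covers, and a top term at most $(74+39u)^2$. The latter exceeds the top term of (\ref{Lbar}) only for $u>2.5$, and by less than $740u^2\le0.074\mu^2$. For such $u$ the bosonic term has decreased by more than $0.5\mu^2$.

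The function $\bar L$ depends only on $m$ and $\mu$. At fixed $m$, $\bar L$ increases with $Q$ and $\bar L/Q$ decreases. Because $N^2\le1$, eq.~(\ref{rate}) gives
\begin{equation}
\frac a{a_0}\le R(Q)\equiv\frac{M^2\bar L^2}{Q^2},\qquad
M^2=\frac{g'^4}{16\pi a_0}=1.894\times10^5\GeV^2 .
\end{equation}
It is enough to evaluate $R$ on the single curve
\begin{equation}
Q_*(m)=2.49\times10^6/\sqrt m ,
\end{equation}
which is chosen so that $\kappa^2\delta^4/Q_*^2\ge2z_{\rm LZ}^2$. This curve leaves region (I) at $m=502.5$\,GeV. Along it, $Q_*+3m^2$ has its only minimum at $m=134$\,GeV, and $\mu^2$ has its only minimum at $m=208$\,GeV. The fermionic part of $R$ is proportional to $m\bar L_f^2$. It is convex in $\ln m$ on either side of the top threshold, so it is largest at an end of each interval. The resulting maxima are shown in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
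\hline
$m$ [GeV] & bosons & fermions & sum\\
\hline
100--173 & 0.705 & 0.249 & 0.954\\
173--300 & 0.679 & 0.293 & 0.972\\
300--502.5 & 0.592 & 0.361 & 0.953\\
\hline
\end{tabular}
\caption{Upper bounds on the two parts of $R(Q_*)$.}
\label{tab}
\end{table}

Thus $R(Q_*)<1$. If $Q\ge Q_*$, then $a<a_0$ and the neutralino is overabundant. The same is true throughout region (I) for $m>502.5$\,GeV, because $R$ at $\mu=1.2m$ decreases with $m$. If $Q<Q_*$ and $\xi\le1$, then (\ref{key}) gives
\begin{equation}
\xi z^2\ge\frac{\pi v^4a_0\kappa^2}{\bar L^2(Q_*)}
=\frac{\kappa^2\delta^4}{Q_*^2R(Q_*)}>2z_{\rm LZ}^2 .
\end{equation}
This establishes (\ref{main}) in region (I).

The bound is stronger for natural $\mu$. Eq.~(\ref{key}) can be written as
\begin{equation}
\xi z^2/z_{\rm LZ}^2\ge6.55\times10^7/(mL^2).
\label{crit}
\end{equation}
At $\mu=350$\,GeV the bosonic part of $m\bar L^2$ is at most $0.217\mu^3=9.31\times10^6$. The fermionic part is convex in $m$ on either side of the top threshold and is at most $6.86\times10^6$. Hence
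\begin{equation}
\xi z^2\ge4z_{\rm LZ}^2\qquad(1.2m\le\mu\le350\GeV).
\label{four}
\end{equation}
This leaves room for the light sleptons of Ref.~\cite{kim}, as long as they do not coannihilate. Exchange of three right-handed sleptons gives $3g'^4Ty^2(1+y^2)/[2\pi m^3(1+y)^4]$ at temperature $T$, with $y=m^2/m_{\tilde e}^2\le1$ \cite{adg}. Left-handed sleptons add at most one eighth of its maximum. The average over $T\le m/20$ is below $2.74\times10^{-5}/m^2$. It raises $z_{\rm LZ}^2/\xi z^2$ from at most $0.25$ to at most $0.42$, so (\ref{main}) still holds.

We turn to region (II). Here $\Delta=\mu-m$ is counted as of order $\delta$. The bino and the four higgsino states then have equal masses in the amplitudes, while the mixing angle $\vartheta$ and the Boltzmann factors are kept in full. From (\ref{vec}),
\begin{equation}
\tan\vartheta=\frac\epsilon\Delta,\quad
\epsilon^2=\frac{\delta^2}2(1+\eta\cos\phi),\quad
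\zeta=\frac{\delta^2}{2mD},\quad
D=\Delta+\frac{\epsilon^2}\Delta=\frac{2\epsilon}{\sin2\vartheta}.
\end{equation}
We have $26.3\le\epsilon\le35.2$\,GeV, and $N^2\ge1/2$ means $\Delta\ge\epsilon$. It follows that $m\le324$\,GeV, $\Delta\le350/6$\,GeV and $D\le\min(2\Delta,79.6\GeV)$. We write each rate as $\Sigma/\pi m^2$, so that it contributes $64D^2\Sigma/g'^4=3925D^2\Sigma$ to $L^2$. There are five kinds of process.

\begin{enumerate}
\item $BB\to\Phi\Phi$. At $\mu=m$, eq.~(\ref{B}) gives $m^2{\cal B}\le0.70$, so $\Sigma\le0.72\times10^{-3}$.

\item $B\tilde H\to f\bar f$. This proceeds in the spin singlet, so its rate times $\sin^22\vartheta$ is the fermionic part of (\ref{rate}). With $\bar L_f^2\le20561$ at $u=1$, we get $\Sigma\le g'^4\bar L_f^2/256\epsilon^2\le1.9\times10^{-3}$.

\item $B\tilde H\to\Phi V$. Only the higgsino can emit the transverse gauge boson at threshold. For momentum $k$ and polarization $e$, the emission multiplies its spinor by $\slashed k\slashed e/(2mk^0)$. The spin-averaged squared amplitude, summed over final states, is $g'^2(3g^2+g'^2)/8$. Dividing by 32 gives $\Sigma\le0.70\times10^{-3}$.

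\item $\tilde H\tilde H\to\Phi\Phi$ by bino exchange. The squared couplings of a higgsino to the eight real scalars sum to $g'^2/2$. The propagator has norm $1/(\sqrt{m^2+{\bf q}^2}-|q^0|)$. Adding the two diagrams in modulus gives
\[
\Sigma\le\frac{g'^4}{32}\max\frac{\beta_fm^2}{(\sqrt{m^2+{\bf q}^2}-|q^0|)^2}
\le\frac{1.31g'^4}{32}\le0.67\times10^{-3}.
\]
The maximum occurs for $\Phi_1\Phi_2$ at $\rho=1/2$.

\item $\tilde H\tilde H$ by gauge interactions. The average over all pairs is $\Sigma=(21g^4+3g^2g'^2+11g'^4)/512$ \cite{adg}. A second doublet adds at most $(3g^4+g'^4)/2048$, so $\Sigma\le8.4\times10^{-3}$. For two identical neutral higgsinos only $WW$ and $ZZ$ occur, with $\Sigma=g^4/128+(g^2+g'^2)^2/256\le2.6\times10^{-3}$.
\end{enumerate}

By the triangle inequality, processes 4 and 5 together give at most $13.9\times10^{-3}$ on average. Summed over all five partners, the rate of a bino is thus at most $\Sigma_B=11.2\times10^{-3}$, and that of a higgsino is at most $\Sigma_H=58.2\times10^{-3}$. Isospin forbids interference between the two in this sum. Since $\sin^2\vartheta\le1/2$, the corresponding sum for $\chi$ is at most $\bar\Sigma=34.7\times10^{-3}$.

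Three states lie $\Delta$ above $\chi$, and the fourth is heavier. With $w=e^{-\Delta/T}$, the effective rate \cite{gs} therefore obeys
\begin{equation}
\Sigma_{\rm eff}\le\frac{\Sigma_{\chi\chi}+2w\bar\Sigma+w^2(\Sigma_B+4\Sigma_H)}{(1+3w)^2}
\le\Sigma_{\chi\chi}+2w\bar\Sigma ,
\end{equation}
where we used $\Sigma_B+4\Sigma_H<12\bar\Sigma$. In (\ref{key}), $a$ is replaced by its average over $0<T<T_f$, with $T_f\le m/20$. The average of $w$ is the exponential integral $E_2(\Delta/T_f)$, and $x^2E_2(x)<0.17$ for all $x>0$. Using $D\le2\Delta$, we find that coannihilation adds at most $0.464m^2$ to $L^2$.

In $\Sigma_{\chi\chi}$, the $\Phi\Phi$ amplitude is a weighted mean of those of processes 1 and 4. It contributes at most $17910$ to $L^2$. The fermions contribute at most $20561$. The gauge bosons carry the factor $D^2\sin^4\vartheta\le\epsilon^2$ and contribute at most $12650$. Therefore
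\begin{equation}
mL^2\le m\,(51130+0.464m^2)\le3.24\times10^7 .
\end{equation}
By (\ref{crit}), this establishes (\ref{main}) in region (II).

We now discuss the accuracy. The inequalities above are derived for the leading-order rates. The main concern is the neglect of the boson masses at $m\simeq100$--$200$\,GeV. We can check this for the four dominant channels at $\eta=0$, the large $\tan\beta$ limit relevant to Ref.~\cite{kim}. There $m_H=m_A$ and $m_{H^\pm}^2=m_A^2+m_W^2$.

Each channel contributes $\beta_ff^2/4$ to $L^2$, and at leading order $f=f_0=\mu Q/(Q+Y)$ with $Y=2dm^2$. Now keep all boson masses and use unitary gauge. For a gauge boson and a scalar, the Higgs pole and higgsino exchange combine to $\mu\,(p\cdot e)[2/Y-2/(\mu^2-q^2)]$, where $p$ is the bino momentum. For $hA$, the pole involves the cubic coupling $-m_Z^2/v$. The results are
\begin{equation}
f_{WH,\,ZH}=\frac{\beta_f}{d}\,\frac{\mu(Q-b)}{Q+Y-b},\qquad
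f_{hA}=\mu\left[\frac Q{Q+Y-m_h^2/2}-\frac{m_Z^2}{2Y}\right],
\end{equation}
with $b=m_W^2$ and $m_Z^2/2$, respectively. Take $Q\ge m_Z^2$, $m_A\ge90$\,GeV and $m_h=125$\,GeV. Since $\beta_f\le d$, the first amplitude lies between $0$ and $f_0$. If $hA$ is open, then $Y\ge1.9\times10^4$. The first term of $f_{hA}/\mu$ exceeds $f_0/\mu$ by at most
\begin{equation}
\frac{m_h^2/2}{(\sqrt Y+\sqrt{Y-m_h^2/2})^2}<\frac{m_Z^2}{2Y}<\frac{2f_0}{\mu},
\end{equation}
so $|f_{hA}|\le f_0$. In this limit the boson masses lower all four rates, which strengthens the bound.

We have not bounded the other corrections. They come from higher orders in mixing and in $m_Z/m$, from loops, from thermal motion of order $T_f/m$, and in region (II) from terms of order $\Delta/m$. We can say how large they would have to be. Repeating Table~\ref{tab} on the curve $\sqrt2Q_*$ gives $R\le0.72$. A point in region (I) can therefore satisfy (\ref{lzline}) only if its true rate exceeds our upper bound by more than 38\%. The required factor is 4 in the range of (\ref{four}) and 2 in region (II). Alternatively, the margin absorbs the $3\sigma$ hadronic uncertainty of $-38\%$ in $\sigma_n^{\rm SD}$ \cite{bao}.

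Finally we explain why a window in $m_A$ must be left out. The pseudoscalar couplings of $\chi$ to the neutral states of $\Phi_2$ have total strength $j=2\zeta|\ell_2|/v$. A narrow resonance gives $a=\pi j^2\delta(s-m_A^2)$. With $x=m/T$ and $\rho\ge1$, its nonrelativistic thermal average yields
\begin{equation}
J=\int_{x_f}^\infty\frac{\langle a\rangle}{x^2}\,dx
=\frac{\pi j^2}{2m^2}\,{\rm erfc}\sqrt{x_f(\rho-1)} .
\end{equation}
The abundance is $\xi\simeq7\times10^{-11}\GeV^{-2}/J$ \cite{gs}. As $m_A$ approaches $2m$ from above, the signal falls to
\begin{equation}
\xi\sigma_n^{\rm SD}\simeq2\times10^{-44}\,{\rm cm}^2\ \kappa^2m^2/|\ell_2|^2 ,
\end{equation}
far below the LZ limit. The window in (\ref{hyp}) can probably be narrowed, but it cannot be removed.

\section{Conclusions}

We have derived a lower bound on the spin-dependent signal of a thermal bino-like neutralino. Annihilation into light Higgs bosons lowers the relic density, but the same coupling raises the scattering cross section. At leading order their product stays above (\ref{main}) for every CP phase, including at the spin-independent blind spots.

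The bound is twice the conservative LZ limit (\ref{lzline}), and four times that limit for $1.2m\le\mu\le350$\,GeV. Under the conditions (\ref{hyp}), a neutralino in region (I) or (II) is therefore either overabundant or excluded. This answers the direct detection question of Ref.~\cite{kim} for its two-boson mechanism. It also extends the exclusions of Refs.~\cite{wang,bao} to light Higgs sectors and complex parameters, and in region (I) to arbitrary $\mu$ at $m\ge100$\,GeV. Collider searches, flavor data and electric dipole moments strongly constrain a light Higgs sector as well. The bound uses none of them.

The result does not cover the window around $m_A=2m$, values of $\tan\beta$ outside (\ref{hyp}), a higgsino-like neutralino, coannihilation with sfermions or winos, or higgsino coannihilation with $\mu>350$\,GeV. The margin is smallest for $\mu\simeq450$--$600$\,GeV, where a calculation beyond leading order would be most useful.

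\begin{thebibliography}{99}
\bibitem{planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A6 (2020).
\bibitem{kim} S.-G.~Kim, N.~Maekawa, K.~I.~Nagao, K.~Sakurai and T.~Yoshikawa, arXiv:0804.3084.
\bibitem{asano} M.~Asano, S.~Matsumoto, M.~Senami and H.~Sugiyama, arXiv:0711.3950.
\bibitem{hw} P.~Huang and C.~E.~M.~Wagner, arXiv:1404.0392.
\bibitem{falk} T.~Falk, A.~Ferstl and K.~A.~Olive, Phys.\ Rev.\ D {\bf 59}, 055009 (1999).
\bibitem{lz} LZ Collaboration, Phys.\ Rev.\ Lett.\ {\bf 135}, 011802 (2025), arXiv:2410.17036. The numerical value is as quoted by F.~Kahlhoefer et al., arXiv:2611.21052.
\bibitem{wang} X.~Wang and M.~Abdughani, arXiv:2602.14088.
\bibitem{bao} Z.~Bao, S.~Bisal and J.~Cao, arXiv:2610.10219.
\bibitem{baer} H.~Baer, V.~Barger and D.~Sengupta, arXiv:2607.05648.
\bibitem{duda} G.~Duda, G.~Gelmini and P.~Gondolo, Phys.\ Lett.\ B {\bf 529}, 187 (2002).
\bibitem{cohen} T.~Cohen, D.~J.~Phalen and A.~Pierce, Phys.\ Rev.\ D {\bf 81}, 116001 (2010).
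\bibitem{blind} C.~Cheung, L.~J.~Hall, D.~Pinner and J.~T.~Ruderman, arXiv:1211.4873;
P.~Huang, R.~A.~Roglans, D.~D.~Spiegel, Y.~Sun and C.~E.~M.~Wagner, arXiv:1701.02737;
M.~Badziak, M.~Olechowski and P.~Szczerbiak, arXiv:1705.00227.
\bibitem{dn} K.~Griest, M.~Kamionkowski and M.~S.~Turner, Phys.\ Rev.\ D {\bf 41}, 3565 (1990);
M.~Drees and M.~M.~Nojiri, Phys.\ Rev.\ D {\bf 47}, 376 (1993).
\bibitem{adg} N.~Arkani-Hamed, A.~Delgado and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf 741}, 108 (2006), hep-ph/0601041. We use their eqs.~(2) and (4).
\bibitem{flag} Flavour Lattice Averaging Group, arXiv:2411.04268, with the values adopted in Ref.~\cite{bao}.
\bibitem{sdb} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, Phys.\ Rev.\ D {\bf 86}, 023506 (2012).
\bibitem{gs} K.~Griest and D.~Seckel, Phys.\ Rev.\ D {\bf 43}, 3191 (1991).
\end{thebibliography}

\end{document}
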